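# Nodal sets of random Schrödinger waves in the forbidden region: the $h^{-1/2}$ law for general potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanin, Zelditch and Zhou proved that random eigenfunctions of the isotropic harmonic oscillator have nodal density of order $h^{-1/2}$ in the classically forbidden region. They predicted the same for general potentials and spectral windows of width $O(h)$. We prove this for every smooth confining potential at a regular energy, on arbitrary compact subsets of the forbidden region. We also find the leading coefficient and prove a law of large numbers for the nodal measure. The coefficient can oscillate with $h$, and does so for $V=|x|^4/4$.

## 1. Introduction

### 1.1. Previous results

Let $P=-\frac{h^2}{2}\Delta+V$ on $\mathbb R^d$, $d\ge2$. For $V=|x|^2/2$, Hanin, Zelditch and Zhou [HZZ1] computed the expected nodal density of a Gaussian eigenfunction of energy $E$. It has order $h^{-1}$ in the allowed region. In the forbidden region it is asymptotic to

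$$h^{-1/2}\,\frac{\Gamma(\frac d2)}{\sqrt\pi\,\Gamma(\frac{d-1}2)}\,\frac{E^{1/2}}{|x|^{1/2}(|x|^2-2E)^{1/4}}.\tag{1.1}$$

They treated the transition at the caustic in [HZZ2]. Both papers rest on Mehler's formula. In [HZZ1] they predicted an extension to potentials that are quadratic at infinity, with eigenspaces replaced by spectral windows of width $O(h)$.

For general $V$, local Weyl laws are known in the allowed region and at the caustic; see Deleporte–Lambert [DL]. Their error terms are far larger than the exponentially small spectral function in the forbidden region. There the closest results are these:

- Jin [J] proved an $O(h^{-1})$ bound on nodal volume for analytic $V$.
- Canzani–Toth [CT] and Toth–Wu [TW] bounded nodal intersections with forbidden curves.
- Beck–Hanin [BH] studied nodal sets at infinity for radial $O(h)$ perturbations of the oscillator. They also note that an individual eigenfunction can have forbidden nodal volume zero, or of order $h^{-1}$.

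To my knowledge, the $h^{-1/2}$ law was known only for the isotropic oscillator, and only in expectation.

### 1.2. Setting

Assume only that $V$ is smooth and real, that

$$\inf V<E<\liminf_{|x|\to\infty}V(x),$$

and that $\nabla V\ne0$ on $\Gamma=\{V=E\}$. Let $\mathcal F=\{V>E\}$. Let $u_j$ be real orthonormal eigenfunctions of $P$, with eigenvalues $E+h\mu_j$.

A *window of width $L$* is a function $w:\mathbb R\to[0,1]$ that has finitely many discontinuities, vanishes on $(\mu_+,\infty)$ for some $\mu_+\ge0$, and equals $1$ on an interval $J$ of length $L$. Examples are $1_{[a,b]}$, and $1_{(-\infty,0]}$ with $L$ arbitrary. Put

$$\Phi_h=\sum_j w(\mu_j)^{1/2}a_ju_j,\qquad a_j\ \text{i.i.d. }N(0,1),\qquad Z_h=\Phi_h^{-1}(0).$$

The sum has $O(h^{-d})$ terms. Let $\Pi_h$ be its covariance kernel. Where $\Pi_h(x,x)>0$, the Kac–Rice formula ([AW], [HZZ1, Lemma 1]) gives $\mathbb E\,\mathcal H^{d-1}(Z_h\cap B)=\int_BF_h$, with

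$$F_h(x)=\mathsf F\big(\partial_x\partial_{x'}\log\Pi_h|_{x'=x}\big),\qquad \mathsf F(\Omega)=(2\pi)^{-1/2}\,\mathbb E|\Omega^{1/2}N|.$$

Here $N$ is a standard Gaussian vector in $\mathbb R^d$. Note that $\mathsf F(\Omega)\asymp(\operatorname{tr}\Omega)^{1/2}$.

**Rays.** Let $\rho$ be the distance to $\{V\le E\}$ in the Agmon metric $2(V-E)_+dx^2$. For $y\in\Gamma$, the *ray* $\gamma(t,y)$ solves

$$\ddot\gamma=\nabla V(\gamma),\qquad\gamma(0)=y,\quad\dot\gamma(0)=0 .$$

It is even in $t$, and $\gamma=y+\frac12t^2\nabla V(y)+O(t^4)$. Thus $(t^2,y)$ are smooth coordinates on a one-sided neighbourhood of $\Gamma$, as in Seifert [S]. By the first variation formula, $\int_0^t|\dot\gamma|^2$ has gradient $\dot\gamma$ there. Since $|\dot\gamma|^2=2(V-E)$, this function equals $\rho$ near $\Gamma$. For small $\delta$ we call $\{0<\rho<2\delta\}$ the *collar*.

Beyond $\Gamma_\delta=\{\rho=\delta\}$, the function $\rho-\delta$ is the distance to a smooth compact hypersurface in a complete metric, and the normal geodesics are the rays. Let $\mathcal R$ be $\mathcal F$ minus the cut locus. We use the following standard facts.

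- Every point of $\mathcal F$ lies on a minimizing ray.
- $\mathcal R$ is open and has full measure in $\mathcal F$.
- Each $x\in\mathcal R$ equals $\gamma(T(x),y_x)$ for a unique minimizing ray, and $x\mapsto(T(x),y_x)$ is a diffeomorphism onto its image.
- That ray stays in $\mathcal R$ for $0<t\le T(x)$. On $\mathcal R$, $\rho$ is smooth and $\nabla\rho=\dot\gamma$.

Let $D_x:\mathbb R^d\to T_{y_x}\Gamma$ be the derivative of $x\mapsto y_x$. Define a positive definite operator on $T_{y_x}\Gamma$, and a density, by

$$\Sigma_x=\int_0^{T(x)}D_{\gamma(t,y_x)}D_{\gamma(t,y_x)}^{\top}\,dt,\qquad F^0(x)=\mathsf F\big(\tfrac12D_x^\top\Sigma_x^{-1}D_x\big).$$

**Periodic orbits.** Let $(q(t),p(t))$ be the orbit of the Hamiltonian $\frac12|p|^2+V$ starting at $(y,0)$, $y\in\Gamma$. Let $\tau(y)\in(0,\infty]$ be its minimal period. Since $p(t)=-t\nabla V(y)+O(t^3)$, the infimum $\tau_*=\inf_\Gamma\tau$ is positive.

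If $\tau(y)<\infty$, let $\mathcal U$ be the time-$\tau$ propagator of

$$i\partial_tG=-\tfrac12\Delta G+\tfrac12\langle V''(q(t))z,z\rangle G.\tag{1.2}$$

Let $R$ denote restriction of Schwartz functions from $\mathbb R^d$ to $T_y\Gamma$. Lemma 3 shows that for almost every such $y$,

$$R\,\mathcal U=e^{i\theta_0}e^{iQ(-i\nabla)}R,\tag{1.3}$$

where $\theta_0\in\mathbb R$ and $Q$ is a real quadratic form on $T_y\Gamma$. Put $\theta_h=\theta_0+h^{-1}\int_0^\tau|p|^2dt$.

Call $y$ *good* if either $\tau(y)=\infty$, or (1.3) holds and in addition $Q\neq0$ or $w$ is continuous. In particular, almost every $y$ is good in each of two cases:

- $w$ is continuous and $V$ is arbitrary;
- $\{\tau<\infty\}$ is a null set and $w$ is arbitrary.

For $x\in\mathcal R$ with $y_x$ good, set $W_h=1$ if $\tau(y_x)=\infty$. Otherwise set

$$W_h(\xi)=\frac{2\pi}{\tau}\sum_{\mu:\ \tau\mu+\theta_h+Q(\xi)\in2\pi\mathbb Z}w(\mu)e^{2T(x)\mu}.$$

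If $L>2\pi/\tau_*$, then $W_h$ lies between two positive constants, uniformly for $x$ in a compact subset of $\mathcal F$. Define, with integrals over $T_{y_x}\Gamma$,

$$F^0_h(x)=\mathsf F\left(D_x^\top\,\frac{\int\xi\xi^\top e^{-\langle\Sigma_x\xi,\xi\rangle}W_h(\xi)\,d\xi}{\int e^{-\langle\Sigma_x\xi,\xi\rangle}W_h(\xi)\,d\xi}\,D_x\right).$$

Then $F^0_h\asymp F^0$, and $F_h^0=F^0$ whenever $\tau=\infty$ or $Q=0$.

### 1.3. New results

**Theorem 1.** Let $L>2\pi/\tau_*$.

(a) Uniformly on compact subsets of $\mathcal R$, for small $h$,

$$\Pi_h(x,x)\asymp h^{-\frac{d-1}2}e^{-2\rho(x)/h},\qquad F_h(x)\asymp h^{-1/2}.$$

(b) If $x\in\mathcal R$ and $y_x$ is good, then $h^{1/2}F_h(x)-F_h^0(x)\to0$.

The next theorem allows an arbitrary cut locus.

**Theorem 2.** For each compact $K\subset\mathcal F$ there is $L_0=L_0(V,E,K)$ such that the following hold for every window of width $L>L_0$. If $K\subset\mathcal R$, one can take $L_0=2\pi/\tau_*$.

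(a) For small $h$, $\Pi_h(x,x)\ge ch^{-\frac{d-1}2}e^{-2\rho(x)/h}$ on $K$, and $\|F_h\|_{L^2(K)}\le Ch^{-1/2}$. For every Borel set $B\subset K$ of positive measure,

$$\mathbb E\,\mathcal H^{d-1}(Z_h\cap B)\asymp h^{-1/2}.$$

(b) If almost every $y\in\Gamma$ is good, then $\|h^{1/2}F_h-F_h^0\|_{L^1(K)}\to0$. Moreover, for every $f\in C_c(\operatorname{int}K)$,

$$\mathbb E\left|h^{1/2}\int_{Z_h}f\,d\mathcal H^{d-1}-\int fF_h^0\,dx\right|\to0 .$$

Theorem 2(a) proves the forbidden-region prediction of [HZZ1], with no assumption of symmetry, analyticity or quadratic growth, and none on the dynamics. Theorem 1(b) contains (1.1), although its relative error is $o(1)$, whereas [HZZ1] states $O(h)$ for the oscillator. The law of large numbers appears to be new even for the oscillator. Section 7 shows that the threshold $2\pi/\tau_*$ cannot be lowered in general, and that $h^{1/2}F_h$ need not converge.

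**Method.** The function $e^{\rho/h}u_j$ solves a diffusion equation with drift $-\nabla\rho$ and noise of size $\sqrt h$. We use this to express its value at $x$ as the inner product of $u_j$ with a wave packet at $(y_x,0)$. Real-time propagation of that packet then handles the sum over the window.

The tools are Agmon's identity [A], path integrals for tunnelling (Carmona–Simon [CS]), wave packet propagation (Hagedorn [H], Combescure–Robert [CR]), and spectral measures of coherent states (Paul–Uribe [PU]). The versions we need are proved below.

## 2. Wave packets on the caustic

Fix $\chi_0\in C_c^\infty$ equal to $1$ on $\{\rho\le n_0\}$, where $n_0=E-\inf V+4$. Fix a smooth $\tilde V\ge\inf V$ that equals $V$ near $\operatorname{supp}\chi_0$ and is constant outside a compact set. Let $\tilde P$ be the corresponding operator. Put

$$H=(P-E)/h,\qquad \Lambda_yG=h^{-d/4}G\big((\cdot-y)/\sqrt h\big).$$

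We call $\Lambda_yG$ the *packet* at $y$ with *profile* $G$. Bounds in this section are uniform for $y,y'\in\Gamma$, bounded $t$, and profiles in bounded subsets of the Schwartz space $\mathcal S$.

Direct substitution gives

$$e^{-it(\tilde P-E)/h}\Lambda_yG=e^{\frac ih\left(\int_0^t|p|^2+p(t)\cdot(\cdot-q(t))\right)}\Lambda_{q(t)}G_t,\tag{2.1}$$

where $i\partial_tG_t=(-\frac12\Delta+V_h)G_t$ and

$$V_h(t,z)=h^{-1}\big(\tilde V(q+\sqrt hz)-\tilde V(q)-\sqrt h\,\nabla\tilde V(q)\cdot z\big).$$

We have $|\nabla V_h|\le C|z|$, and the higher derivatives of $V_h$ are bounded. Commuting $z^\alpha\partial^\beta$ through the equation and applying Gronwall's inequality shows that $G_t$ is bounded in $\mathcal S$. Since $V_h=\frac12\langle V''(q)z,z\rangle+O(\sqrt h|z|^3)$, Duhamel's formula shows that $G_t$ tends to the solution of (1.2).

The product of (2.1) with $\chi_0$ solves the equation for $P$ up to $O(h^\infty)$. Hence (2.1) also holds for $e^{-itH}$, up to $O(h^\infty)$ in $L^2$. In particular, for every $n$,

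$$|\langle e^{-itH}\Lambda_yG,\Lambda_{y'}G'\rangle|\le C_n\Big(1+\frac{|q(t)-y'|+|p(t)|}{\sqrt h}\Big)^{-n}.\tag{2.2}$$

Write $\ell(z)=\nabla V(y)\cdot z$. For fixed $s$, (2.1) also gives

$$e^{-i\sqrt hsH}\Lambda_yG=\Lambda_y(e^{-is\ell}G)+o_{L^2}(1).\tag{2.3}$$

Fourier inversion gives

$$\frac1{2\pi}\int\langle e^{-is\ell}G,G'\rangle\,ds=\frac{\langle RG,RG'\rangle}{|\nabla V(y)|}.\tag{2.4}$$

**Lemma 3.** Let $\tau$ be finite and continuous on a measurable set $A\subset\Gamma$. Then (1.3) holds at every density point $y\in A$. Consequently it holds almost everywhere on $\{\tau<\infty\}$.

*Proof.* Let $\mathsf M$ be the derivative of the time-$\tau(y)$ flow at $(y,0)$. It fixes the flow vector $X=(0,-\nabla V(y))\ne0$.

Given $\eta\in T_y\Gamma$, choose $y_n\in A$ and $\epsilon_n\to0$ with $(y_n-y)/\epsilon_n\to\eta$. Periodicity gives

$$0=(\mathsf M-1)(y_n-y,0)+(\tau(y_n)-\tau(y))X+o\big(\epsilon_n+|\tau(y_n)-\tau(y)|\big).$$

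Thus $\tau(y_n)-\tau(y)=O(\epsilon_n)$, and $\mathsf M(\eta,0)\in(\eta,0)+\mathbb RX$.

Since (1.2) is quadratic, conjugation by $\mathcal U$ takes the Weyl translation by a phase space vector $Y$ to the Weyl translation by $\mathsf MY$. So $\mathcal U$ commutes with $e^{is\ell}$. By (2.4), $\|R\,\mathcal UG\|=\|RG\|$. Hence $R\,\mathcal U=UR$ for a unitary $U$ on $L^2(T_y\Gamma)$.

Conjugation by $\mathcal U$ changes translation by $\eta\in T_y\Gamma$ only by a factor $e^{ic\ell}$, which equals $1$ on $T_y\Gamma$. So $U$ commutes with translations and is a unimodular Fourier multiplier. Since $\mathcal U$ preserves centred complex Gaussians, the multiplier is a ratio of two such Gaussians. This proves (1.3).

Finally, $\tau$ is lower semicontinuous, so the last assertion follows from Lusin's theorem. ∎

We write

$$\nu(f;g,g')=h^{-1/2}\langle f(H)g,g'\rangle,\qquad \hat f(t)=\int f(\mu)e^{it\mu}d\mu,\qquad |r|_*^2=\sum_{n\in\mathbb Z}\sup_{[n,n+1]}|r|^2.$$

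**Lemma 4.** Let $g=\Lambda_yG$ and $g'=\Lambda_{y'}G'$. In (a) and (b), $f$ is continuous and integrable.

(a) There is $t_0\in(0,\tau_*)$ such that, if $\operatorname{supp}\hat f\subset[-t_0,t_0]$,

$$|\nu(f;g,g')|\le C\|\hat f\|_\infty\big(1+|y-y'|/\sqrt h\big)^{-d-1}.$$

For every Borel function $r$ we have $h^{-1/4}\|r(H)g\|\le C|r|_*$.

(b) If $y'=y$ and $\operatorname{supp}\hat f\subset[-t_1,t_1]$ with $t_1<\tau_*$, then

$$\nu(f;g,g')=\frac{\int f}{|\nabla V(y)|}\langle RG,RG'\rangle+o(1).$$

This is uniform in $y$, in bounded sets of profiles, and for $\hat f$ in a compact subset of $C[-t_1,t_1]$.

(c) Fix a good $y$, and let $f(\mu)=w(\mu)e^{s\mu}$ with $s>0$. If $y'=y$, then

$$\nu(f;g,g')=|\nabla V(y)|^{-1}\langle f_h^\sharp(-i\nabla)RG,RG'\rangle+o(1).$$

Here $f_h^\sharp=\int f$ if $\tau=\infty$, and otherwise

$$f_h^\sharp(\xi)=\frac{2\pi}\tau\sum_{\tau\mu+\theta_h+Q(\xi)\in2\pi\mathbb Z}f(\mu).$$

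If instead $y'$ is fixed and $(y',0)$ is not on the orbit of $(y,0)$, then $\nu(f;g,g')\to0$.

*Proof.* We use $f(H)=\frac1{2\pi}\int\hat f(t)e^{-itH}dt$.

(a) For small $|t|$ we have $|q(t)-y'|+|p(t)|\ge c(|t|+|y-y'|)$. Integrating (2.2) gives the first bound. Now choose a Schwartz function $f_0\ge1_{[0,1]}$ with $\operatorname{supp}\hat f_0\subset[-t_0,t_0]$. Applying the first bound to its integer translates gives the second.

(b) Substitute $t=\sqrt hs$. By (2.2) the integrand is $O((1+|s|)^{-2})$. Apply (2.3), (2.4) and dominated convergence.

(c) First suppose instead that $\hat f\in C_c^\infty$. The off-orbit assertion follows from (2.2). If $y'=y$ and $\tau=\infty$, the proof of (b) applies.

If $\tau<\infty$, only neighbourhoods of the times $k\tau$ contribute. Substitute $t=k\tau+\sqrt hs$ in each. Then (2.1)–(2.4) and (1.3) give

$$\nu(f;g,g')=|\nabla V(y)|^{-1}\sum_k\hat f(k\tau)\,\langle e^{ik(\theta_h+Q(-i\nabla))}RG,RG'\rangle+o(1).$$

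Poisson summation turns this into the stated formula.

To pass to $f=we^{s\mu}$, we may work along a subsequence on which $\theta_h$, if defined, converges modulo $2\pi$. By (a) and Cauchy–Schwarz, the measures $\nu(\cdot;g,g')$ have uniformly bounded variation on unit intervals. The functions just treated are dense in $\mathcal S(\mathbb R)$, so the measures converge vaguely to the asserted limit.

The same holds for the positive measures $\nu(\cdot;g,g)$. If $\tau=\infty$ or $Q\neq0$, their limit has no atoms. By Cauchy–Schwarz, small neighbourhoods of the discontinuities of $w$ then contribute arbitrarily little. In the remaining case $w$ is continuous. The tails are uniformly small because $f$ decays exponentially. ∎

## 3. Eigenfunctions near the caustic

From now on we consider only indices with $\mu_j\le\mu_+$, and all estimates are uniform in $j$. Put

$$v_j=h^{\frac{d-1}4}e^{\rho/h}u_j,\qquad \mathbf v=\big(w(\mu_j)^{1/2}v_j\big)_j\in\ell^2 .$$

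Thus $|\mathbf v(x)|^2=h^{(d-1)/2}e^{2\rho(x)/h}\Pi_h(x,x)$. An error $O(h^\infty)$ in each $v_j$ is also $O(h^\infty)$ in $\ell^2$.

**Lemma 5.** For $0<a<n$ and small $h$,

$$\int_{a<\rho<n}\big(v_j^2+h|\nabla v_j|^2\big)\le C_{a,n}\int_{a/2<\rho<a}v_j^2 .$$

*Proof.* Let $\kappa$ be smooth, equal to $0$ on $[0,a/2]$ and to $1$ on $[a,\infty)$. Put $\zeta=\kappa(\rho)e^{(1/h-A)\min(\rho,n)}$. This function is bounded and Lipschitz, so Agmon's identity applies:

$$\frac{h^2}2\int|\nabla(\zeta u_j)|^2=\int\Big[\frac{h^2}2|\nabla\zeta|^2-(V-E-h\mu_j)\zeta^2\Big]u_j^2 .$$

Recall that $\frac12|\nabla\rho|^2=V-E$ almost everywhere in $\mathcal F$. On $\{a<\rho<n\}$ the bracket equals

$$\big[((1-Ah)^2-1)(V-E)+h\mu_j\big]\zeta^2 .$$

This is at most $-h\zeta^2$ if $A\inf_{\rho\ge a}(V-E)\ge\mu_++1$ and $Ah\le1$. On $\{\rho\geq n\}$ the bracket is nonpositive. On $\{a/2<\rho<a\}$ it is at most $Che^{2\rho/h}$. Rearrange and divide by $h$. ∎

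Interior elliptic estimates on balls of radius $h$ give, locally uniformly in $x$,

$$e^{\rho(x)/h}|\partial^\alpha u_j(x)|\le C_\alpha h^{-|\alpha|-d/2}\|e^{\rho/h}u_j\|_{L^2(B(x,h))}.\tag{3.1}$$

By Lemma 5 with $a=1$, the last norm is $O(e^{1/h})$.

**Lemma 6.** If the collar is thin enough, then locally uniformly in it, with all derivatives,

$$v_j(x)=h^{-1/4}e^{T(x)\mu_j}\langle k_x,u_j\rangle+O(h^\infty).\tag{3.2}$$

Here $k_x$ is real and independent of $j$. Each $(\sqrt h\,\partial_x)^\alpha k_x$ is a packet at $y_x$ with profile bounded in $\mathcal S$. The profile of $k_x$ tends in $\mathcal S$, locally uniformly in $x$, to a positive centred Gaussian $G_x$ that depends continuously on $x$, and

$$RG_x(\eta)=c(x)e^{-\frac12\langle\Sigma_x^{-1}\eta,\eta\rangle}.\tag{3.3}$$

*Proof.* **Reduction to the heat kernel.** By (3.1), $\|[P,\chi_0]u_j\|_\infty\le h^{-C}e^{(1-n_0)/h}$. For $t\le1$, the operator $e^{t\mu_j}e^{-t(\tilde P-E)/h}$ has norm at most $Ce^{(E-\inf V)/h}$ on $L^\infty$. Duhamel's formula gives

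$$\chi_0u_j=e^{t\mu_j}e^{-t(\tilde P-E)/h}\chi_0u_j+O_{L^\infty}(h^{-C}e^{-3/h}).\tag{3.4}$$

**The heat kernel.** Let $t\le t_*$, where $t_*\le1$ is small in terms of $\sup|\tilde V''|$. On paths with $\omega(t)=x$, the action

$$\int_0^t\big(\tfrac12|\dot\omega|^2+\tilde V(\omega)-E\big)$$

has second variation at least $\frac12\int|\dot\eta|^2$ in the direction $\eta$. So it has a unique minimizer with $\omega(0)=x'$. Call its action $A(t,x,x')$.

Rescaled to $[0,1]$, this minimizer solves the contraction equation

$$\omega(s)=(1-s)x'+sx-t^2\int_0^1\mathsf g(s,s')\nabla\tilde V(\omega(s'))\,ds',$$

where $\mathsf g$ is the Dirichlet Green function of $-d^2/ds^2$. Hence all derivatives of positive order of $\omega$, and of $A-|x-x'|^2/2t$, are bounded, locally uniformly in $t>0$.

In the Feynman–Kac formula, shift the Brownian bridge to $\omega$ by the Cameron–Martin theorem. The linear terms cancel by the Euler–Lagrange equation. We obtain the exact formula

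$$e^{-t(\tilde P-E)/h}(x,x')=(2\pi ht)^{-d/2}e^{-A(t,x,x')/h}\,\alpha_h(t,x,x'),$$

$$\alpha_h=\mathbb E\exp\Big(-t^2\int_0^1\!\!\int_0^1(1-r)\,\big\langle\tilde V''\big(\omega(s)+r\sqrt{ht}\,\beta_s\big)\beta_s,\beta_s\big\rangle\,dr\,ds\Big),$$

where $\beta$ is a standard Brownian bridge. Since $\sup|\beta|$ has Gaussian tails and $t_*$ is small, $\alpha_h$ and all its derivatives are bounded uniformly in $h,x,x'$, locally uniformly in $t>0$. Also $\alpha_h\to\alpha_0>0$ locally uniformly.

**The packet.** Take the collar so thin that $T\le t_*$ and $\rho\le1$ in it. Since $\dot\gamma(0)=0$, the ray to $x$ is a critical point of the action at $t=T(x)$ with free initial point. By convexity it is the global minimizer. Its action is $\rho(x)$. Therefore

$$\Psi(x,x'):=A(T(x),x,x')-\rho(x)\ge\frac{|x'-y_x|^2}{4T(x)},\qquad\Psi(x,y_x)=0 .$$

In particular $\nabla_{x,x'}\Psi$ vanishes at $x'=y_x$, and it is $O(|x'-y_x|+|x'-y_x|^2)$. Define

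$$k_x(x')=h^{-d/4}(2\pi T(x))^{-d/2}e^{-\Psi(x,x')/h}\,\alpha_h(T(x),x,x')\,\chi_0(x').$$

The bounds on the profiles follow from the bounds on $\Psi$ and $\alpha_h$. Taylor's formula gives the limit $G_x(z)=c(x)e^{-\langle Mz,z\rangle/2}$, with $M=\partial_{x'}^2\Psi(x,y_x)>0$.

Equation (3.4) gives (3.2) without derivatives. In particular $v_j$ is bounded by a power of $h^{-1}$ on compact subsets of the collar. By (3.1), so is each of its derivatives. Interpolation gives (3.2) with derivatives.

**Proof of (3.3).** Let $y=y_x$, and let $M_0$ be the compression of $M$ to $T_y\Gamma$. For $\eta\in T_y\Gamma$, let $\Xi$ solve the Jacobi equation $\ddot\Xi=V''(\gamma)\Xi$ with $\Xi(0)=\eta$ and $\Xi(T(x))=0$. Since $\partial_{x'}A=-\dot\omega(0)$, we have $M\eta=-\dot\Xi(0)$.

The matrix $I(t)=\partial_y\gamma(t,y)$ and the vector $\dot\gamma$ also solve the Jacobi equation. For $t>0$ they satisfy $\dot I=\rho''I$ and $\ddot\gamma=\rho''\dot\gamma$. Put $e=\dot\Xi-\rho''\Xi$. Wronskians are constant, so evaluating them at $t=0$ gives

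$$I^\top e=-M_0\eta,\qquad\dot\gamma\cdot e=-\nabla V(y)\cdot\eta=0 .$$

Write $D=D_{\gamma(t,y)}$. Since $DI=\mathrm{Id}$ and $D\dot\gamma=0$, these equations say that $e=-D^\top M_0\eta$. Differentiating the identity $D_x\nabla\rho(x)=0$ in $x$ gives

$$\dot D=-D\rho''.\tag{3.5}$$

Hence $\frac d{dt}(D\Xi)=De=-DD^\top M_0\eta$. Integrating from $0$ to $T(x)$ gives $\eta=\Sigma_xM_0\eta$. ∎

Now apply Lemma 5 with $a=\delta$, followed by (3.1). We find that $v_j$ is polynomially bounded in $h^{-1}$ on compact subsets of $\mathcal F$. Each derivative of $v_j$ is polynomially bounded on compact subsets of $\mathcal R$.

## 4. Transport along a ray, and proof of Theorem 1

Define $\Theta_{y,T}:\mathcal S\to\ell^2$ by

$$\Theta_{y,T}G=\big(h^{-1/4}w(\mu_j)^{1/2}e^{T\mu_j}\langle\Lambda_yG,u_j\rangle\big)_j .$$

By Lemma 4(a), these maps are bounded and Lipschitz in $T$, uniformly in $h$, $y$, and $T$ in a compact subset of $(0,\infty)$. Moreover,

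$$\langle\Theta_{y,T}G,\Theta_{y',T'}G'\rangle=\nu\big(we^{(T+T')\mu};\Lambda_yG,\Lambda_{y'}G'\big).\tag{4.1}$$

**Proposition 7.** Each $(\sqrt h\,\partial)^\alpha\mathbf v$ is bounded in $\ell^2$ on compact subsets of $\mathcal R$. For each $x\in\mathcal R$ there is a real $G_x\in\mathcal S$ satisfying (3.3), with $c(x)>0$, such that for all $x_h\to x$ and $z\in\mathbb R^d$,

$$\mathbf v(x_h+\sqrt hz)=\Theta_{y_{x_h},T(x)}\,G_x(\cdot-D_xz)+o_{\ell^2}(1).$$

*Proof.* On $\mathcal R$, the eigenvalue equation becomes

$$\tfrac h2\Delta v_j-\nabla\rho\cdot\nabla v_j+(\mu_j-\tfrac12\Delta\rho)v_j=0 .$$

Choose $t_1\ge0$ so that $x^1=\gamma(T(x)-t_1,y_x)$ lies in the collar. Let $b$ be a smooth compactly supported vector field equal to $-\nabla\rho$ near the ray segment from $x$ to $x^1$. Let $\chi$ be a cutoff supported in the collar and equal to $1$ near $x^1$. For $x'$ near $x$, solve

$$dX_t=b(X_t)\,dt+\sqrt h\,dB_t,\qquad X_0=x',$$

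where $B$ is Brownian motion.

By Gronwall's inequality, outside an event of probability $O(e^{-c/h})$, the path stays in a small fixed tube around the segment until time $t_1$ and ends in $\{\chi=1\}$. Apply Itô's formula up to time $t_1$ or exit from the tube. The polynomial bound on $v_j$ controls the exceptional event, and we get

$$v_j(x')=e^{t_1\mu_j}\,\mathbb E\Big[e^{\frac12\int_0^{t_1}\operatorname{div}b(X_t)dt}\,(\chi v_j)(X_{t_1})\Big]+O(h^\infty).\tag{4.2}$$

The noise is additive, so all derivatives of $x'\mapsto X_t$ are bounded by deterministic constants. By interpolation, (4.2) holds with all derivatives. In the collar, the bounds on $(\sqrt h\,\partial)^\alpha\mathbf v$ follow from Lemmas 6 and 4(a). Formula (4.2) transfers them to a neighbourhood of $x$.

Now take $x'=x_h+\sqrt hz$. Let $X^0$ be the integral curve of $b$ from $x_h$. Pathwise, $(X_t-X_t^0)/\sqrt h\to Y_t$, where

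$$dY=-\rho''Y\,dt+dB,\qquad Y_0=z,$$

and $\rho''$ is evaluated at $\gamma(T(x)-t,y_x)$. The foot point is constant along $X^0$, so

$$(y_{X_{t_1}}-y_{x_h})/\sqrt h\to\eta:=D_{x^1}Y_{t_1}.$$

By (3.5) with time reversed, $d(DY)=D\,dB$. Hence $\eta$ is Gaussian, with mean $D_xz$ and covariance $\Sigma_x-\Sigma_{x^1}$.

Insert (3.2) into (4.2). The function $k_{X_{t_1}}$ is a packet at $y_{x_h}$ whose profile tends pathwise to $G_{x^1}(\cdot-\eta)$. Also $t_1+T(X_{t_1})\to T(x)$, and the exponential weight inside the expectation tends to a constant $c_1>0$.

So the resulting $\ell^2$-valued integrand differs from $c_1\Theta_{y_{x_h},T(x)}G_{x^1}(\cdot-\eta)$ by a term that tends to zero pathwise. This term is bounded by a polynomial in $|\eta|$. Dominated convergence proves the formula, with

$$G_x(\cdot-D_xz)=c_1\,\mathbb E\,G_{x^1}(\cdot-\eta).$$

Since $\eta$ is tangent to $\Gamma$ and covariances add under convolution, $G_x$ satisfies (3.3). ∎

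*Proof of Theorem 1.* Let $x_h\to x\in\mathcal R$, and put

$$\mathcal K_h(z,z')=\langle\mathbf v(x_h+\sqrt hz),\mathbf v(x_h+\sqrt hz')\rangle .$$

These kernels are bounded in $C^\infty_{\rm loc}$. Whenever $\mathcal K_h(0,0)>0$,

$$h^{1/2}F_h(x_h)=\mathsf F\big(\partial_z\partial_{z'}\log\mathcal K_h(0,0)\big).\tag{4.3}$$

(a) Choose $t_1$ with $2\pi/L<t_1<\tau_*$. Selberg's minorant [V] is a continuous integrable function $f\le1_J$ with

$$\operatorname{supp}\hat f\subset[-t_1,t_1],\qquad\int f=L-2\pi/t_1>0.$$

We have $we^{2T(x)\mu}\ge cf$ for some $c>0$. So (4.1) and Lemma 4(b) give

$$\liminf_{h\to0}|\Theta_{y_{x_h},T(x)}G|^2\ge c\|RG\|^2\qquad(G\in\mathcal S).$$

Apply this to finite linear combinations of the functions $G_x(\cdot-D_xz)$. For any subsequential limit $\mathcal K$ of $\mathcal K_h$, it shows that $\mathcal K-c\mathcal K_*$ is a positive semidefinite kernel, where

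$$\mathcal K_*(z,z')=\exp\big(-\tfrac14\langle\Sigma_x^{-1}D_x(z-z'),D_x(z-z')\rangle\big).$$

In particular $\mathcal K(0,0)\ge c$. If $\mathsf X$ is a Gaussian field with covariance $\mathcal K$, and $\Omega=\partial_z\partial_{z'}\log\mathcal K(0,0)$, then

$$\mathcal K(0,0)\langle\Omega\xi,\xi\rangle=\min_{a\in\mathbb R}\operatorname{Var}\big(\partial_\xi\mathsf X(0)-a\mathsf X(0)\big)\ge\tfrac c2\langle\Sigma_x^{-1}D_x\xi,D_x\xi\rangle .$$

Since $D_x$ has rank $d-1\ge1$, we get $\Omega\ne0$. Thus all limit points of $|\mathbf v(x_h)|$ and of $h^{1/2}F_h(x_h)$ lie in $(0,\infty)$. Compactness gives (a).

(b) Take $x_h=x$. Proposition 7, Lemma 4(c) and Plancherel's theorem give

$$\mathcal K_h(z,z')=c\int e^{i\xi\cdot D_x(z-z')}e^{-\langle\Sigma_x\xi,\xi\rangle}W_h(\xi)\,d\xi+o(1),\tag{4.4}$$

with $c>0$. Both kernels are bounded in $C^\infty_{\rm loc}$, so the error tends to zero with all derivatives. Since $W_h$ is even, (4.3) gives (b). ∎

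## 5. A lower bound across the cut locus

At a cut point, many rays may contribute, with different travel times. We show that their contributions cannot cancel throughout a sufficiently wide window.

**Proposition 8.** For compact $K\subset\mathcal F$ there is $L_0(V,E,K)$ such that, if $L>L_0$, then $|\mathbf v|\ge c>0$ on $K$ for small $h$.

*Proof.* Shrink $\delta$ so that $K\subset\{\rho>2\delta\}$. Put

$$n=1+\max_K\rho,\qquad T_1=n\Big/\inf_{\rho\ge\delta}(V-E).$$

All estimates below are uniform in $x\in K$.

**Step 1: a positive superposition of packets.** Let $X_t=x+\sqrt hB_t$. Let $\vartheta$ be the minimum of $T_1$ and the exit time from $\{\delta<\rho<n\}$. Itô's formula gives

$$u_j(x)=\mathbb E\Big[e^{\vartheta\mu_j-\frac1h\int_0^\vartheta(V-E)(X_t)dt}\,u_j(X_\vartheta)\Big].$$

Paths with $\vartheta=T_1$ or $\rho(X_\vartheta)=n$ contribute $O(h^{-C}e^{-1/h})$ to $v_j(x)$. The other paths end on $\Gamma_\delta$. Give each of them the weight

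$$\exp\frac1h\Big(\rho(x)-\delta-\int_0^\vartheta(V-E)(X_t)\,dt\Big).\tag{5.1}$$

Let $m$ be the image of this weighted measure under $(X_\vartheta,\vartheta+T(X_\vartheta))$. It is a positive measure on $\Gamma_\delta\times[0,T_2]$, where $T_2=T_1+1$.

Partition $\mathbb R^d$ into cubes $\square$ of side $\sqrt h$, and set

$$\|m\|^2=\sum_\square m(\square\times[0,T_2])^2 .$$

The total mass of $m$ is at most $Ch^{-d/4}\|m\|$. Therefore (3.2) gives

$$v_j(x)=h^{-1/4}\int e^{s\mu_j}\langle k_{x'},u_j\rangle\,dm(x',s)+O(h^\infty)(1+\|m\|).\tag{5.2}$$

**Step 2: $\|m\|\ge c$.** Let $\omega(t)$ run backwards along a minimizing ray from $x$, and stop it at $\{\rho=\delta/2\}$. Until then,

$$\frac d{dt}\rho(\omega)=-|\dot\omega|^2=-2(V-E)(\omega).$$

So $\omega$ crosses $\Gamma_\delta$ transversally at a time $t_1\le T_1/2$.

By Girsanov's theorem we may replace $X$ by $\omega+\sqrt hB$, provided we multiply (5.1) by

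$$\exp\Big(-h^{-1/2}\int_0^\vartheta\dot\omega\cdot dB-\frac1{2h}\int_0^\vartheta|\dot\omega|^2dt\Big).$$

The event $\sup_{t\le T_1}|B_t|\le1$ has fixed positive probability. On it, $\vartheta=t_1+O(\sqrt h)$, and $X_\vartheta\in\Gamma_\delta$ lies within $C\sqrt h$ of $\omega(t_1)$. Taylor's formula and the equation $\ddot\omega=\nabla V(\omega)$ give

$$\begin{aligned}\int_0^\vartheta\Big((V-E)(X)+\tfrac12|\dot\omega|^2\Big)dt+\sqrt h\int_0^\vartheta\dot\omega\cdot dB&=\rho(x)-\rho(\omega(\vartheta))+\sqrt h\,\dot\omega(\vartheta)\cdot B_\vartheta+O(h)\\&=\rho(x)-\delta+O(h).\end{aligned}$$

The last step uses $\dot\omega=-\nabla\rho$ in the collar. So the total weight is bounded below on this event. Hence a bounded number of cubes carry $m$-mass at least $c$, which proves the claim.

**Step 3: no cancellation.** Let $\mu_0$ be the centre of $J$, and let $\sigma\ge1$ be a large parameter. Put

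$$\phi(\mu)=e^{-\mu^2/2\sigma^2},\qquad\phi_s=\phi(\cdot-\mu_0-\sigma^2s),\qquad d\tilde m=e^{s\mu_0+\sigma^2s^2/2}\,dm .$$

We have $w^{1/2}\ge1_J\,\phi(\cdot-\mu_0)$. Completing the square shows that the main term of (5.2), weighted by $w(\mu_j)^{1/2}$, has $\ell^2$ norm at least

$$\mathcal N=h^{-1/4}\Big\|\int(1_J\phi_s)(H)\,k_{x'}\,d\tilde m(x',s)\Big\| .$$

We now replace $1_J\phi_s$ by a nonnegative function with small Fourier support. Multiply the Fourier transform of $\phi^{1/2}$ by a fixed even cutoff, supported in $[-t_0/4,t_0/4]$ and equal to $1$ near $0$. Let $\psi\ge0$ be the square of the resulting function. Then $\psi-\phi=O(e^{-c\sigma^2})$ in every Schwartz seminorm.

Put $\psi_s=\psi(\cdot-\mu_0-\sigma^2s)$ and $r_s=1_J\phi_s-\psi_s$. If $L\ge2(T_2+1)\sigma^2$, then

$$|r_s|_*+|\partial_sr_s|_*\le Ce^{-c\sigma^2}\qquad(0\le s\le T_2).\tag{5.3}$$

In this step, $c$ and $C$ do not depend on $\sigma$ or $w$.

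The map $x'\mapsto y_{x'}$ is a diffeomorphism from $\Gamma_\delta$ to $\Gamma$. Apply Lemma 4(a) to the translates of $f_0$, and use Schur's test over the cubes. For every positive measure $m'$ and every $r$, this gives

$$h^{-1/4}\Big\|r(H)\int k_{x'}\,dm'\Big\|\le C|r|_*\|m'\| .$$

Write $r_s=r_0+\int_0^s\partial_tr_t\,dt$. Apply the last bound to $\tilde m$ and to its restrictions to $\{s>t\}$, whose norms are at most $\|\tilde m\|$. With (5.3) we get

$$h^{-1/4}\Big\|\int r_s(H)k_{x'}\,d\tilde m\Big\|\le Ce^{-c\sigma^2}\|\tilde m\| .\tag{5.4}$$

The remaining term satisfies

$$h^{-1/2}\Big\|\int\psi_s(H)k_{x'}\,d\tilde m\Big\|^2=\iint\nu(\psi_s\psi_{s'};k_{x'},k_{x''})\,d\tilde m(x',s)\,d\tilde m(x'',s').\tag{5.5}$$

The Fourier transform of $\psi_s\psi_{s'}$ is supported in $[-t_0,t_0]$. By Lemma 4(a) and Schur's test, pairs with $|x'-x''|>A\sqrt h$ contribute at most $C_\sigma A^{-1}\|\tilde m\|^2$ in absolute value.

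For the other pairs, regard $k_{x''}$ as a packet at $y_{x'}$. Lemma 4(b) gives, uniformly for fixed $\sigma$ and $A$,

$$\nu(\psi_s\psi_{s'};k_{x'},k_{x''})=\frac{\int\psi_s\psi_{s'}}{|\nabla V(y_{x'})|}\Big\langle RG_{x'},\,R\Big[G_{x''}\Big(\cdot-\frac{y_{x''}-y_{x'}}{\sqrt h}\Big)\Big]\Big\rangle+o(1).$$

The errors contribute $o(\|\tilde m\|^2)$ to (5.5). The main term is nonnegative, because $\psi$ and the Gaussians are nonnegative. For large $\sigma$, it is at least $c$ when $x',x''$ lie in the same cube and $|s-s'|\le\sigma^{-2}$.

Split $[0,T_2]$ into at most $1+T_2\sigma^2$ intervals of length at most $\sigma^{-2}$, and apply Cauchy–Schwarz in each cube. Taking $A$ large and then $h$ small, we find that (5.5) is at least $c\sigma^{-2}\|\tilde m\|^2$. Together with (5.4), this gives

$$\mathcal N\ge\big(c\sigma^{-1}-Ce^{-c\sigma^2}\big)\|\tilde m\| .$$

Fix $\sigma$ so that the bracket is positive, and put

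$$L_0=\max\{2(T_2+1)\sigma^2,\ 2\pi/\tau_*\}.$$

For fixed $\sigma$ and $w$ we have $\|\tilde m\|\asymp\|m\|$. The proposition now follows from (5.2) and Step 2. ∎

## 6. Proof of Theorem 2

**(a)** By Proposition 8, or by Theorem 1(a) if $K\subset\mathcal R$, we have $|\mathbf v|\ge c$ on $K$. This is the lower bound on $\Pi_h$.

The trace of the Kac–Rice matrix is $|\nabla(\mathbf v/|\mathbf v|)|^2$. So $F_h\le C|\nabla\mathbf v|$ almost everywhere on $K$. Sum Lemma 5 over $j$ with weights $w(\mu_j)$, taking $a$ small. Since $\mathbf v$ is bounded on compact subsets of the collar,

$$h\int_KF_h^2\le Ch\int_K|\nabla\mathbf v|^2\le C\int_{a/2<\rho<a}|\mathbf v|^2\le C .$$

This gives the upper bound for $\int_BF_h$. The lower bound follows from Theorem 1(a), applied to a compact subset of $B\cap\mathcal R$ of positive measure.

**(b)** Work along any sequence $h\to0$. The map $x\mapsto y_x$ is a submersion, so almost every $x\in K$ lies in $\mathcal R$ and has a good foot point. By Theorem 1(b), $h^{1/2}F_h-F_h^0\to0$ almost everywhere.

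Since $F_h^0\asymp F^0$ uniformly, Fatou's lemma and (a) give $F^0\in L^2(K)$. So the differences are bounded in $L^2(K)$, and therefore tend to zero in $L^1(K)$.

For the law of large numbers we average local statistics, in the spirit of Nazarov–Sodin [NS]. Fix $\chi\in C_c(\mathbb R^d)$ with $\chi\ge0$ and $\int\chi=1$. Set

$$Y_h(x)=h^{-\frac{d-1}2}\int_{Z_h}\chi\Big(\frac{x'-x}{\sqrt h}\Big)\,d\mathcal H^{d-1}(x').$$

By (a) and the uniform continuity of $f$,

$$\mathbb E\Big|\int fY_h\,dx-h^{1/2}\int_{Z_h}f\,d\mathcal H^{d-1}\Big|\to0 .$$

It therefore suffices to show that $\int f\,(Y_h-\mathbb EY_h)\,dx\to0$ in mean.

*Truncation.* Fix $x\in\mathcal R$ with $y_x$ good. If $\theta_h$ is defined, pass to a subsequence on which it converges modulo $2\pi$. By (4.4), the field $z\mapsto\sum_ja_j\mathbf v_j(x+\sqrt hz)$ converges in law in $C^1_{\rm loc}$.

The limit has the form $\mathsf X(D_xz)$, where $\mathsf X$ is a smooth stationary Gaussian field on $T_{y_x}\Gamma$ with positive spectral density. By Bulinskaya's lemma [AW], zero is almost surely a regular value of the limit. At such a function, the $\chi$-weighted nodal volume is continuous in the $C^1$ topology. So $Y_h(x)$ converges in law.

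By Kac–Rice and (4.4), $\mathbb EY_h(x)$ converges to the mean of the limit. Thus $Y_h(x)$ is uniformly integrable along the subsequence. Every sequence has such a subsequence, so

$$\lim_{A\to\infty}\limsup_{h\to0}\mathbb E(Y_h(x)-A)_+=0\quad\text{for almost every }x .$$

By (a), the functions $\mathbb EY_h$ are bounded in $L^2(\operatorname{supp}f)$. Hence, for every $A'>0$,

$$\int_{\operatorname{supp}f}\mathbb E(Y_h-A)_+\,dx\le\int_{\operatorname{supp}f}\min\{\mathbb E(Y_h-A)_+,A'\}\,dx+\frac C{A'} .$$

Let $h\to0$, then $A\to\infty$, then $A'\to\infty$. The right side tends to zero. So it suffices to treat $\min(Y_h,A)$ for fixed $A$.

*Decorrelation.* Each classical orbit meets $\Gamma\times\{0\}$ in a countable set. So for almost every pair $(x,x')$, both foot points are good and they lie on different orbits.

For such a pair, Proposition 7, (4.1) and Lemma 4(c) show that the cross-covariance of the two rescaled fields tends to zero. Their joint subsequential limits are therefore independent. Thus

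$$\operatorname{Cov}\big(\min(Y_h(x),A),\min(Y_h(x'),A)\big)\to0 .$$

By dominated convergence, the variance of $\int f\min(Y_h,A)\,dx$ tends to zero. This completes the proof. ∎

## 7. Examples

**The isotropic oscillator.** Let $V=|x|^2/2$. Then $\mathcal R=\mathcal F$, $\tau\equiv2\pi$, and $\mathcal U$ is scalar, so $Q=0$. For $h=E/(N+d/2)$ all $\mu_j$ are integers. A continuous $w$ that equals $1$ on $[-\frac23,\frac23]$ and is supported in $(-1,1)$ then gives exactly the ensemble of [HZZ1].

The rays are $\gamma=y\cosh t$. So $D_x$ is $1/\cosh T$ times the projection onto $x^\perp$, and $\Sigma_x=(\tanh T)\,\mathrm{Id}$. The nonzero eigenvalues of $\frac12D_x^\top\Sigma_x^{-1}D_x$ all equal

$$\frac1{\sinh2T}=\frac{E}{|x|\sqrt{|x|^2-2E}} .$$

Thus Theorem 1(b) gives (1.1). A sharp window of length less than $1=2\pi/\tau_*$ contains no eigenvalue for some arbitrarily small $h$. So the threshold in Theorem 1 cannot be lowered.

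**Anisotropic oscillators.** Let $V=\frac12\sum\omega_i^2x_i^2$, with all $\omega_i>0$ and $\omega_1/\omega_2$ irrational. The periodic points lie in $\{y_1y_2=0\}$, which is a null set. So Theorem 2(b) applies to sharp windows, with limit density $F^0$.

**The quartic oscillator.** Let $V=|x|^4/4$. Again $\mathcal R=\mathcal F$ and $\tau$ is constant, so (1.3) holds at every $y$ by Lemma 3. Let $w=1_{[a,b]}$ with $b-a>2\pi/\tau$. We claim that *$h^{1/2}F_h(x)$ has no limit at any $x\in\mathcal F$.*

The orbit is $q(t)=r(t)y/|y|$, with $\ddot r=-r^3$. Equation (1.2) separates into normal and tangential variables. The tangential linearized equation $\ddot\eta+r^2\eta=0$ has the nonperiodic solution $r\int_0^tr^2+2\dot r$. So the tangential propagator is not scalar, and $Q\ne0$.

By symmetry, $\Sigma_x$ is scalar and $Q(\xi)=\kappa\langle\Sigma_x\xi,\xi\rangle$ with $\kappa\neq0$. Write $W_h(\xi)=W(\theta_h+Q(\xi))$ with $W$ $2\pi$-periodic, and put $m=(d-1)/2$. In polar coordinates, $F_h^0(x)^2$ is a positive constant times $A_1(\theta_h)/A_0(\theta_h)$, where

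$$A_l(\theta)=\int_0^\infty s^{m-1+l}e^{-s}\,W(\theta+\kappa s)\,ds .$$

The $k$-th Fourier coefficient of $A_l$ is

$$\Gamma(m+l)\,(1-ik\kappa)^{-m-l}\int_a^be^{(2T(x)+ik\tau)\mu}\,d\mu .$$

The last integral is nonzero because $T(x)>0$. So the ratio of the $k$-th coefficients of $A_1$ and $A_0$ is $m/(1-ik\kappa)$, which depends on $k$. Hence $A_1/A_0$ is not constant. As $h\to0$, the phase $\theta_h$ takes every value modulo $2\pi$ infinitely often. Theorem 1(b) now proves the claim.
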